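\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Exact error terms for Jack measure]{Exact error terms and local limit theorems for Jack measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jack analog of the character ratio on transpositions is asymptotically normal whenever $1\le\alpha=o(n^2)$. We find the asymptotic value of the error in this central limit theorem for every fixed $\alpha$, and for every sequence $\alpha\to\infty$ in this range. For fixed $\alpha$ the constant depends on the arithmetic of $\alpha$. For growing $\alpha$ it increases fourfold as $\alpha$ passes $n^{5/4}$. We also prove that for rational $\alpha$ with a given denominator, the local limit theorem holds if and only if $\alpha\le n^{1+o(1)}$.
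\end{abstract}

\maketitle

\section{Introduction}

For $\alpha>0$, Jack$_\alpha$ measure gives a partition $\lambda$ of $n$ the probability
\[ M_n(\lambda)=\frac{\alpha^n n!}{\prod_{s\in\lambda}h(s)h'(s)}, \]
where $h(s)=\alpha a(s)+l(s)+1$ and $h'(s)=\alpha a(s)+l(s)+\alpha$. The arm $a(s)$ counts the boxes to the right of $s$, and the leg $l(s)$ counts the boxes below $s$. The case $\alpha=1$ is the Plancherel measure of the symmetric group. The content of the box $x$ in row $i$ and column $j$ is $c(x)=\alpha(j-1)-(i-1)$, and we study
\[ Y=\sum_{x\in\lambda}c(x),\qquad \sigma=\sqrt{\alpha\binom n2},\qquad W_\alpha=\frac{Y}{\sigma}. \]
For instance the partition $(3,2)$ has contents
\[ \begin{array}{ccc} 0&\alpha&2\alpha\\ -1&\alpha-1& \end{array} \]
and $Y=4\alpha-2$. When $\alpha=1$, the number $Y/\binom n2$ is the character ratio $\chi^\lambda(12)/\dim(\lambda)$, and its law describes the spectrum of the random transposition walk \cite{DS}. Since $W_{1/\alpha}$ has the law of $-W_\alpha$, we always take $\alpha\ge1$.

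Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and put
\[ \Delta(n,\alpha)=\sup_x|P(W_\alpha\le x)-\Phi(x)|. \]
Kerov's central limit theorem \cite{K1}, \cite{IO}, \cite{Ho} says that $\Delta(n,1)\to0$. Fulman obtained an error term of order $n^{-1/4}$ by Stein's method \cite{F1}, \cite{F2}, and then improved it using martingales.

\begin{theorem}\label{old} (\cite{F3}) For fixed $\alpha\ge1$ and $s<\frac12$, one has $\Delta(n,\alpha)=O(n^{-s})$.
\end{theorem}

The exponent $s=\frac12$, conjectured in \cite{F3}, was reached by Shao and Su \cite{SS} for $\alpha=1$ and by Fulman \cite{F4} for every fixed $\alpha$. Later papers let $\alpha$ grow with $n$. Fulman and Goldstein \cite{FG} proved a Wasserstein bound which gives asymptotic normality when $\alpha=o(n^2)$, and this condition is necessary \cite{F2}. Chen, Rai\v c and Th\`anh \cite{CRT} proved that
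\[ \Delta(n,\alpha)\le 8.2\max\left(\frac1{\sqrt n},\frac{\sqrt\alpha\log n}{n}\right). \]
Fulman \cite{F2} had conjectured such a bound without the logarithm, and the logarithm is removed for $\alpha\ge n^{1+\epsilon}$ in \cite{CRT} and \cite{CGR}.

Our first result replaces these upper bounds by asymptotic formulas. For $w>0$ define
\[ \Theta(w)=\max_z\sum_{k\ge1}e^{-\pi^2k^2w/6}\,\frac{\sin 2\pi kz}{\pi k}. \]
This tends to $\frac12$ as $w\to0$ and to $0$ as $w\to\infty$.

\begin{theorem}\label{exact}
\begin{enumerate}
\item Fix $\alpha\ge1$ and let $\gamma=(\alpha-1)\sqrt{2/\alpha}$. Put $\ell(\alpha)=1/\sqrt{2pq}$ if $\alpha=p/q$ in lowest terms, and $\ell(\alpha)=0$ if $\alpha$ is irrational. Then
\[ \lim_{n\to\infty}n\Delta(n,\alpha)=\max_x\ \varphi(x)\left(\frac{|x^3-3x+\gamma(x^2-1)|}{6}+\ell(\alpha)\right). \]
\item If $\alpha=\alpha(n)\to\infty$ and $\alpha=o(n^2)$, then
\[ \Delta(n,\alpha)=\frac{\sqrt\alpha}{n\sqrt\pi}\left(\frac16+\Theta\Big(\frac{n^5}{\alpha^4}\Big)+o(1)\right). \]
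\end{enumerate}
\end{theorem}

Thus the factor in parentheses in part 2 changes from $\frac16$ to $\frac23$ at $\alpha\asymp n^{5/4}$.

One can also ask about the individual values of $Y$. For $\alpha=1$, the question of which integers occur is studied in \cite{KK} and \cite{KX}. If $\alpha$ has denominator $q$, then $Y$ lies in $\frac1q\mathbb Z$, and a local limit theorem would state that
\begin{equation}\label{llt}
\sup_{y\in\frac1q\mathbb Z}\big|q\sigma P(Y=y)-\varphi(y/\sigma)\big|\to0 .
\end{equation}
Our second result gives the exact range in which this is true. It is much shorter than the range of the central limit theorem.

\begin{theorem}\label{threshold} Fix $q\ge1$, and let $\alpha(n)\ge1$ be rational numbers with denominator $q$ in lowest terms. Then \eqref{llt} holds if and only if
\[ \limsup_{n\to\infty}\frac{\log\alpha(n)}{\log n}\le1 . \]
\end{theorem}

For fixed $\alpha$ there is an expansion to all orders.

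\begin{theorem}\label{expansion} Fix $\alpha=p/q\ge1$ in lowest terms. There are polynomials $P_1,P_2,\dots$ such that for every $A\ge1$, uniformly in $y\in\frac1q\mathbb Z$ and with $x=y/\sigma$,
\[ q\sigma P(Y=y)=\varphi(x)\Big(1+\sum_{1\le j<A}\frac{P_j(x)}{n^j}\Big)+O(n^{-A}). \]
The first is $P_1(x)=\frac16\big(\gamma(x^3-3x)+x^4-6x^2+3\big)$.
\end{theorem}

Two cases are not treated: unbounded denominators in Theorem \ref{threshold}, and bounded nonconstant sequences $\alpha(n)$ in Theorem \ref{exact}.

The proofs estimate the characteristic function $f(t)=f_n(t)=E(e^{itY})$. For small $t$ we use Kerov's growth process, which also underlies the martingale of \cite{F3}. An integral equation for its increments leads to an expansion over graphs, of the kind named after Mayer in statistical mechanics. For other $t$ we freeze most of the diagram and move boxes between nearby columns. Conditioning of this sort is a familiar route to local limit theorems for Gibbs measures \cite{DT}, but here the interaction has long range and there may be very few columns. Since $Y$ is quadratic in the column lengths, we are led to Weyl sums and the circle method. The Gauss sums that appear tend to zero only if the number of long columns tends to infinity, which explains Theorem \ref{threshold}. The lattice terms in Theorem \ref{exact} are analogs of those found by Esseen \cite{E} for independent summands.

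Section \ref{growth} studies the growth process, and Section \ref{small} applies it to small frequencies. Section \ref{columns} sets up the resampling of columns, and Section \ref{high} applies it to the remaining frequencies. Section \ref{poisson} gives a Poisson approximation for $\alpha\ge n^{1+\epsilon}$. Theorems \ref{threshold} and \ref{expansion} are proved in Section \ref{local}, and Theorem \ref{exact} in Section \ref{error}.

\section{The growth process}\label{growth}

From now on $\alpha=\alpha(n)\ge1$ and $n\to\infty$, possibly along a subsequence. We call $\alpha$ {\it moderate} if $\alpha\le n^{1+o(1)}$, and {\it large} if $\alpha\ge n^{1+\epsilon}$ for some fixed $\epsilon\in(0,1)$. Every sequence has a subsequence of one of these kinds. A quantity is {\it negligible} if it is $O(n^{-A})$ for every $A$, and an event has {\it overwhelming probability} if its complement has negligible probability. Constants may depend on the sequence $\alpha(n)$ and on parameters declared to be fixed, but not on $n$ or on the frequency. We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\mathbb Z$. Put
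\[ R=2e\sqrt{n/\alpha}+\log^2n,\qquad \kappa_l=\frac{n^l}{\alpha^{l-1}\,l!\,(l-1)!}. \]

The first lemma is a variant of Lemma 6.6 of \cite{F2}.

\begin{lemma}\label{rows} With overwhelming probability, the first row and column satisfy $\lambda_1\le R$ and $\lambda_1'\le\alpha R$. If $\alpha$ is large, there is a constant integer $J\ge3$ such that $P(\lambda_1>J)=O(n^{-10})$.
\end{lemma}

\begin{proof} Deleting the first row leaves the other arms and legs unchanged. Over a first row of length $l$, one has $\prod hh'\ge\alpha^{2l-1}l!(l-1)!$. Hence $M_n(\lambda)\le\kappa_lM_{n-l}(\lambda_2,\lambda_3,\dots)$, and summing gives $P(\lambda_1=l)\le\kappa_l$. Similarly $P(\lambda_1'=l)\le(\alpha n)^l/l!^2$. Now use $l!\ge(l/e)^l$.
\end{proof}

We recall some results of Kerov (\cite{K2}, Corollary 5.5 and Section 7). There is a Markov chain $\emptyset=\lambda(0)\subset\lambda(1)\subset\cdots$, with $\lambda(j)$ distributed as $M_j$, which adds the box $x$ to $\lambda$ with probability
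\begin{equation}\label{trans}
p_\lambda(x)=\prod_{\rm row}\frac{h}{h+\alpha}\prod_{\rm col}\frac{h'}{h'+1}.
\end{equation}
The products run over the boxes of $\lambda$ in the row and the column of $x$. The content of the new box has mean $0$ and variance $\alpha|\lambda|$. The function $G_\lambda(z)=\sum_xp_\lambda(x)/(z-c(x))$ is a ratio of monic polynomials, with poles at the contents of the addable boxes and zeros at $c(y)+\alpha-1$ for the removable boxes $y$. Therefore
\begin{equation}\label{update}
G_{\lambda+x}(z)=G_\lambda(z)\left(1+\frac{\alpha}{(z-c(x)-\alpha)(z-c(x)+1)}\right).
\end{equation}

Define
\[ F_\lambda(t)=\sum_xp_\lambda(x)e^{itc(x)},\qquad \omega(s)=\frac{i\alpha}{\alpha+1}(e^{i\alpha s}-e^{-is}), \]
and note that $|\omega(s)|\le\alpha s$ for $s\ge0$.

\begin{lemma}\label{volterra} For $t\ge0$,
\[ F_{\lambda+x}(t)=F_\lambda(t)+\int_0^t\omega(s)e^{isc(x)}F_\lambda(t-s)\,ds. \]
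\end{lemma}

\begin{proof} For ${\rm Im}\,z<0$, the transform $F\mapsto\int_0^\infty e^{-izt}F(t)dt$ sends $F_\lambda$ to $-iG_\lambda$. It sends $\omega(t)e^{itc(x)}$ to the fraction in \eqref{update}. So the two sides have the same transform.
\end{proof}

\begin{prop}\label{graphs} Let $c_1,\dots,c_m$ be the contents of the first $m$ boxes added to $\lambda$, and let $t\ge0$.
\begin{enumerate}
\item One has
\[ E\big(e^{it(c_1+\cdots+c_m)}\big)=\sum_\Gamma\int\prod_{\{j,l\}\in\Gamma}\omega(s_{jl})\prod_{j=1}^mF_\lambda(t_j)\,ds . \]
Here $\Gamma$ runs over the graphs on $\{1,\dots,m\}$, each edge $j<l$ carries a variable $s_{jl}\ge0$,
\[ t_j=t+\sum_{l>j}s_{jl}-\sum_{l<j}s_{lj}, \]
and the integral is over the region where all $t_j\ge0$. On this region $s_{jl}\le mt$.
\item If $1\le K\le m/2$ and $\eta=\alpha(Kmt)^2$, then
\[ \big|E\big(e^{it(c_1+\cdots+c_m)}\big)\big|\le e^\eta\big(|F_\lambda(t)|^{m-2K}+\eta^K\big). \]
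\end{enumerate}
\end{prop}

\begin{proof} Iterating Lemma \ref{volterra} shows that for $u\ge0$, the conditional expectation of $e^{iuc_l}$ given the earlier steps is
\[ \sum_{S\subset\{1,\dots,l-1\}}\int F_\lambda\Big(u-\sum_{j\in S}s_{jl}\Big)\prod_{j\in S}\omega(s_{jl})e^{is_{jl}c_j}\,ds_{jl}, \]
where the variables are nonnegative with sum at most $u$. Applying this for $l=m,m-1,\dots,1$ gives the formula.

When vertex $l$ is reached, its frequency is $u=t+\sum_{j>l}s_{lj}$. Regard the edge variables as a flow towards smaller vertices. For $j>l$, the net outflow from $j$ is at most $t$, and it is at most $0$ if no edge leaves $j$. Hence $u\le(d+1)t$, where $d$ is the number of vertices $j>l$ with an outgoing edge. The variables created at vertex $l$ are at most $u$, which completes part 1.

For part 2, stop expanding a term as soon as it has at least $K$ edges, and bound its remaining expectation by $1$. Each graph then occurs at most once, and every edge variable is at most $Kt$. So the terms with $d$ edges contribute at most $\eta^d/d!$ in total. A term with fewer than $K$ edges has been fully expanded. It has at least $m-2K$ isolated vertices, each of which gives a further factor $|F_\lambda(t)|$.
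\end{proof}

The next lemma says that the growth process is rarely confined to a small number of paths.

\begin{lemma}\label{paths} Let $n/2\le N\le n$ and $K,d\ge1$. Let $\mathcal E$ be a set of partitions of $N$ with $\lambda_1\le R$. Suppose that from each of them there is a family of at most $d^K$ paths of $K$ steps, with total probability at least $2^{-K}$. Then $M_N(\mathcal E)\le(8\alpha d(R+K)/n)^K$.
\end{lemma}

\begin{proof} If $|\lambda|=j$, then \eqref{trans} gives
\[ \frac{M_{j+1}(\lambda+x)}{(j+1)p_\lambda(x)^2M_j(\lambda)}=\prod_{\rm row}\frac{h'(h+\alpha)}{h(h'+\alpha)}\prod_{\rm col}\frac{h(h+\alpha)}{(h+1)(h+\alpha-1)}. \]
The row factors are at least $1$. The column factors are at most $1$ and increase with $h$, and the successive values of $h$ are at least $1,2,3,\dots$. By telescoping, the right side is at least $1/\alpha$.

So a path of probability $p$ from $\lambda\in\mathcal E$ to $\Lambda$ satisfies $M_{N+K}(\Lambda)\ge(n/2\alpha)^Kp^2M_N(\lambda)$. By Cauchy--Schwarz, $\sum p^2\ge(4d)^{-K}$ over each family. Every partition on these paths has at most $R+K$ removable boxes, so at most $(R+K)^K$ paths end at a given $\Lambda$. Summing over all the paths yields $(R+K)^K\ge(n/8\alpha d)^KM_N(\mathcal E)$.
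\end{proof}

\begin{cor}\label{corners} There is an absolute constant $c_0>0$ such that if $\alpha\le\sqrt n$, then with overwhelming probability $\lambda$ has at least $c_0R$ distinct row lengths.
\end{cor}

\begin{proof} Let $K=\lceil c_0R\rceil$. If $\lambda$ has fewer than $K$ distinct row lengths, there are at most $2K$ choices at each of the next $K$ steps. Since $\alpha R^2\le40n$ for large $n$, Lemma \ref{paths} with $d=2K$ gives the bound $2^{-K}$ when $c_0$ is small. Lemma \ref{rows} covers the event $\lambda_1>R$.
\end{proof}

\section{Small frequencies}\label{small}

This section shows that $f$ decays rapidly on the scale $1/\sigma$, and expands it near the origin. If $\alpha$ is moderate, let $T=n^{-\epsilon}/\alpha$ for any fixed $\epsilon\in(0,\frac14)$. If $\alpha$ is large, let $T=1/(J\alpha)$.

\begin{prop}\label{decay} Fix $A$ and let $|t|\le T$. Then $f(t)=O((1+\sigma|t|)^{-A})$ if $\alpha$ is moderate. If $\alpha$ is large, the same holds with an additional term $O(n^{-10})$.
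\end{prop}

\begin{proof} Fix an integer $K\ge1$. We may assume that $t>0$ and that $u=\sigma t$ exceeds a large constant. Since $u\le n$, negligible terms can be absorbed. When $\alpha$ is large, replace $R$ by $J$ in this proof. We condition on $\lambda=\lambda(n-m)$ for some $m\le n/2$ and apply part 2 of Proposition \ref{graphs}. By Lemma \ref{rows}, we may assume that $\lambda_1\le R$ and $\lambda_1'\le\alpha R$.

Suppose first that $t\le1/(\alpha R)$, so that $u\le\sqrt n$. Let $c,c'$ be independent copies of the next content. Then $|t(c-c')|\le2$, and
\[ 1-|F_\lambda(t)|^2=E\big(1-\cos t(c-c')\big)\ge\frac23t^2\alpha|\lambda|\ge\frac{2u^2}{3n}. \]
Take $m=\lceil nu^{-3/2}\rceil\ge n^{1/4}$. Then $|F_\lambda(t)|^{m-2K}\le e^{-\sqrt u/6}$ and $\eta=O(1/u)$, which suffices.

In the remaining case $\alpha$ is moderate and $1/R<\alpha t\le n^{-\epsilon}$. This forces $R>n^\epsilon$, so $\alpha R^2=O(n)$. Put $b=n^{-\epsilon/4}$ and $m=\lceil n^{3\epsilon/4}\rceil$. Then $\eta=O(n^{-\epsilon/2})$ and $(1-b^2)^{m-2K}$ is negligible. It is therefore enough to show that $|F_\lambda(t)|>1-b^2$ has probability $O(b^K)$.

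Assume this inequality. By Lemma \ref{volterra}, every $\Lambda$ reached from $\lambda$ within $K$ steps has $|F_\Lambda(t)|\ge1-2b^2$. By Markov's inequality, with probability at least $\frac12$ the content $c$ added to $\Lambda$ has $tc$ within $5b$ of $\arg F_\Lambda(t)$ modulo $2\pi$. The addable contents lie in an interval of length $O(\alpha R)$ and are at least $\alpha$ apart. So the number with this property is $O(t\alpha R)\cdot O(b/(t\alpha))=O(bR)$. Lemma \ref{paths} with $d=O(bR)$ gives the bound $O(b^K)$.
\end{proof}

\begin{prop}\label{taylor} Suppose that $\alpha=o(n^2)$. Put $U=\min(\sqrt n,n/\sqrt\alpha)^{1/10}$ and write $e^{u^2/2}f(u/\sigma)=\sum_ra_ru^r$.
\begin{enumerate}
\item For each fixed $K$, one has $a_K=O(U^{-K})$, and for real $|u|\le\sqrt U$,
\[ f(u/\sigma)=e^{-u^2/2}\sum_{r\le K}a_ru^r+O(|u|U^{-K/2}). \]
\item With an error $O(\alpha/n^2)$ in each fixed coefficient,
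\[ \sum_ra_ru^r=1+\frac{\alpha-1}{6\sigma}(iu)^3+\frac{u^4}{6n}. \]
\item For fixed $\alpha$, each $a_r$ is a convergent power series in $1/n$.
\end{enumerate}
\end{prop}

\begin{proof} Apply Proposition \ref{graphs} with $\lambda=\emptyset$, so that $F_\lambda=1$. The integrals factor over connected components, and the exponential formula gives
\begin{equation}\label{expformula}
f_n(t)=n!\,[z^n]\exp\Big(z+\sum_{k\ge2}b_k(t)z^k\Big),
\end{equation}
where $k!\,b_k(t)$ is the sum over connected graphs on $k$ vertices. (For $\alpha=1$ this is the usual passage to connected Hurwitz numbers, as in \cite{O}.)

Rescaling the edge variables by $t$ extends each integral to an entire function. For complex $|t|\le1/(\alpha k^2)$, the bound $|\omega(s)|\le\alpha|s|e^{\alpha|s|}$ shows that each edge contributes at most $w=2\alpha k^2|t|^2\le2/k^2$. Every connected graph contains one of the $k^{k-2}$ spanning trees, so
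\begin{equation}\label{bk}
|b_k(t)|\le\frac{k^{k-2}}{k!}w^{k-1}(1+w)^{k^2/2}\le(C\alpha k^2|t|^2)^{k-1}.
\end{equation}
Also
\begin{equation}\label{b23}
2b_2(t)=\frac{e^{i\alpha t}+\alpha e^{-it}}{\alpha+1}-1,\qquad 6b_3(t)=\alpha^2t^4+\cdots,
\end{equation}
since the three trees on three vertices contribute $(\frac14+\frac1{24}+\frac{17}{24})\alpha^2t^4$ to leading order.

Let $N$ be the least even integer with $N\ge U^2$. Let $\tilde f(u)$ be the right side of \eqref{expformula} at $t=u/\sigma$, with the terms $k>N$ omitted. By \eqref{bk}, the Taylor coefficients of $\tilde f(u)$ and $f(u/\sigma)$ agree through order $N$. For complex $|u|\le U$ and $k\le N$, the bound \eqref{bk} applies and gives $n^k|b_k|\le n(Ck^2U^2/n)^{k-1}$. The sum of these bounds over $3\le k\le N$ is $o(1)$, while $n^2b_2=-u^2/2+o(1)$. So at $z=ne^{i\theta}$,
\[ \Big|\frac{u^2}2+\sum_{k=2}^Nb_kz^k\Big|\le U^2|\theta|+o(1). \]
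Cauchy's formula on $|z|=n$ and Stirling's formula now give
\[ |e^{u^2/2}\tilde f(u)|\le C\sqrt n\int_{-\pi}^\pi e^{-n\theta^2/5+U^2|\theta|}d\theta=O(1)\qquad(|u|\le U). \]
By Cauchy's estimates, part 1 holds with $\tilde f(u)$ in place of $f(u/\sigma)$. Moreover the $r$th Taylor coefficient of $\tilde f$ is $O(e^{N/2}U^{-r})$. For real $u$, the error in the Taylor polynomial of $f(u/\sigma)$ of degree $N-1$ is at most $E(W_\alpha^N)u^N/N!$, which is the modulus of the next term. Hence $f(u/\sigma)-\tilde f(u)=O(e^{N/2}(|u|/U)^N)$ for real $|u|\le\sqrt U$. This proves part 1.

Now let $B(z)=\sum_{k\ge2}n^kb_k(u/\sigma)z^k$, regarded as a power series in $u$. Then \eqref{expformula} reads
\[ f(u/\sigma)=\sum_j\frac{n(n-1)\cdots(n-j+1)}{n^j}\,[z^j]e^{B(z)}, \]
and only $j\le r$ contributes to the coefficient of $u^r$. Part 3 follows. By \eqref{bk}, the coefficient of $u^r$ in $n^kb_k(u/\sigma)$ vanishes for $r<2k-2$ and is otherwise $O(n^{2-k}(\alpha/\sigma)^{r-2k+2})$. So up to $O(\alpha/n^2)$ in each coefficient, \eqref{b23} gives
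\[ B(z)=\Big(-\frac{u^2}2-\frac{u^2}{2n}+\frac{\alpha-1}{6\sigma}(iu)^3\Big)z^2+\frac{2u^4}{3n}z^3 \]
and $f(u/\sigma)=(1-\frac1{2n}\partial_z^2)e^{B(z)}|_{z=1}$. Part 2 follows, because $-\frac12u^2+\frac23u^4-\frac12(u^4-u^2)=\frac16u^4$.
\end{proof}

Using Proposition \ref{taylor} for $|u|\le\sqrt U$ and Proposition \ref{decay} beyond, and noting that $U^{-40}\le\alpha/n^2$, we obtain the following.

\begin{cor}\label{integral} If $\alpha=o(n^2)$ is moderate or large, then
\[ \int_{|u|\le\sigma T}\Big|f(u/\sigma)-e^{-u^2/2}\Big(1+\frac{\alpha-1}{6\sigma}(iu)^3+\frac{u^4}{6n}\Big)\Big|\frac{du}{|u|}=O\Big(\frac{\alpha}{n^2}\Big). \]
\end{cor}

\section{Moving boxes between columns}\label{columns}

We now describe a partition by its column lengths $\mu=(\mu_1,\mu_2,\dots)$. Write $M(\mu)$ for its probability, with $M=0$ on sequences that are not partitions of $n$. The {\it gap} $g_j=\mu_j-\mu_{j+1}$ is the number of rows of length $j$. The formula
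\begin{equation}\label{Ycol}
Y(\mu)=\sum_j\Big(\alpha(j-1)\mu_j-\binom{\mu_j}2\Big)
\end{equation}
makes sense for all finitely supported integer sequences. Let $v_j$ be the vector that moves one box from column $j$ to column $j+1$. Then
\begin{equation}\label{phase}
\begin{split}
&Y(\mu+sv_j+s'v_{j+1})-Y(\mu)\\
&\qquad=s(\alpha+g_j)+s'(\alpha+g_{j+1})-s^2-s'^2+ss'.
\end{split}
\end{equation}

In these coordinates Jack measure has the form of a discrete $\beta$-ensemble \cite{BGG}. Indeed, for $N\ge n$ put $\ell_j=\mu_j+\alpha(N-j)$ and $Q(x)=x\Gamma(x+\alpha)/\Gamma(x+1-\alpha)$. The boxes of column $i$ with arm $j-i$ have legs $\mu_i-\mu_j,\dots,\mu_i-\mu_{j+1}-1$. Multiplying their hooks shows that $M(\mu)$ is proportional to
\[ \prod_{i<j\le N}Q(\ell_i-\ell_j)\prod_{i\le N}\frac1{\Gamma(\ell_i+1)\Gamma(\ell_i+\alpha)}. \]
For two partitions of the same size, the ratio of the second products tends to $1$ as $N\to\infty$. Hence
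\begin{equation}\label{pair}
\frac{M(\tilde\mu)}{M(\mu)}=\lim_{N\to\infty}\prod_{i<j\le N}\frac{Q(\tilde\ell_i-\tilde\ell_j)}{Q(\ell_i-\ell_j)}.
\end{equation}
Note that $\ell_j-\ell_{j+1}=\alpha+g_j$. On $[\alpha,\infty)$ the function
\[ \rho(x)=\frac{Q(x+1)}{Q(x)}=\frac{(x+1)(x+\alpha)}{x(x+1-\alpha)} \]
is decreasing, with $\rho(2\alpha)\le3$ and
\begin{equation}\label{rho}
1+\frac\alpha{g+1}\le\rho(\alpha+g)\le2\Big(1+\frac\alpha{g+1}\Big)\qquad(g\ge0).
\end{equation}
Since $|(\log\rho)'(x)|\le2\alpha/(x(x+1-\alpha))$, we also have
\begin{equation}\label{rho'}
|(\log\rho)'(\alpha+g)|\le\frac2{g+1},\qquad |(\log\rho)'(x)|\le\frac4{\alpha d^2}\quad(x\ge\alpha d,\ d\ge2).
\end{equation}

The resampling works as follows. Fix $a$, and for $1\le k\le n$ let {\it block} $k$ consist of the columns $k(a+1)+1,\dots,k(a+1)+a$. Consecutive blocks are separated by one column. Let $X\subset\mathbb Z^a$ be a finite set of vectors with coordinate sum zero. Choose $\xi_k\in X$ uniformly, independently of each other and of $\mu$. Place $\xi_k$ in block $k$, and put $\nu=\mu-\sum_k\xi_k$. Let $I$ be a set of blocks that depends only on $\nu$, and let $\mathcal G$ be the $\sigma$-field generated by $\nu$ and the $\xi_k$ with $k\notin I$.

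Given $\mathcal G$, the law of the partition is proportional to $M$ on the {\it cell}
\[ \Big\{\mu+\sum_{k\in I}(x_k-\xi_k):x_k\in X\Big\}. \]
For $x\in X$ placed in block $k$, and for real $\tau$, define
\[ w_k(x)=\frac{M(\mu+x-\xi_k)}{M(\mu)},\qquad \theta_k=\frac{\big|\sum_xw_k(x)e(\tau Y(\nu+x))\big|}{\sum_xw_k(x)}. \]
Call $x$ {\it admissible} in block $k$ if $w_k(x)>0$. This depends only on $\nu$, because the separating columns never move. A point of the cell is a partition exactly when each $x_k$ is admissible.

\begin{lemma}\label{resample} Suppose that the vectors in $X$ have $\ell^1$ norm at most $L$, that the blocks in $I$ are at mutual distance at least $d\ge2$, and that $\eta=32|I|^2L^2/(\alpha d^2)\le\frac12$. Then the law on the cell is within a factor $1+O(\eta)$ of the product law with weights $w_k$. If moreover $\theta_k\le\theta\le1$ for at least $m$ blocks in $I$, then for $1\le K\le m/2$,
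\[ |E(e(\tau Y)\mid\mathcal G)|\le4(\theta^{m-2K}+\eta^K). \]
\end{lemma}

\begin{proof} By \eqref{pair}, the weight of an admissible $(x_k)$ is proportional to
\[ \prod_kw_k(x_k)\prod_{k<l}\big(1+\varepsilon_{kl}(x_k,x_l)\big), \]
where $\log(1+\varepsilon_{kl})$ is a signed sum of at most $(2L)^2$ second differences of $\log Q$, at arguments at least $\alpha d$. By \eqref{rho'}, $\sum_{k<l}\sup|\varepsilon_{kl}|\le\eta$. This proves the first assertion, and shows that the second product is at least $\frac12$.

Now expand the second product, multiply by $e(\tau Y)$, and average with respect to the product law. By \eqref{Ycol}, $e(\tau Y)$ factors over the blocks. A term with $j$ factors $\varepsilon_{kl}$ involves at most $2j$ blocks, and every other block contributes its $\theta_k$. The total is at most $\sum_j\theta^{\max(m-2j,0)}\eta^j/j!\le e^{1/2}(\theta^{m-2K}+\eta^K)$.
\end{proof}

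\section{Large frequencies}\label{high}

When $\alpha$ is small we resample many blocks, each by a bounded amount. When $\alpha$ is at least a power of $n$ we resample a bounded number of blocks, each by a large amount. Nothing in this section requires $\alpha$ to be rational.

\begin{prop}\label{smallalpha} There is an absolute constant $\delta\in(0,\frac1{10})$ such that if $\alpha\le n^\delta$, then $f(2\pi\tau)$ is negligible, uniformly over $\|\tau\|+\|\alpha\tau\|\ge n^{-3\delta}$.
\end{prop}

\begin{proof} The constants $c,C$ in this proof are absolute. Take $a=\lceil24/c_0\rceil$, and let $X$ consist of all vectors in $\{-12,\dots,12\}^a$ with sum zero. Call a block {\it good} if the two columns bordering it differ by at most $C\alpha$, and if for some $x$ and $j$ the four vectors $x+sv_j+s'v_{j+1}$, $s,s'\in\{0,1\}$, lie in $X$ and are admissible. This depends only on $\nu$.

We first show that there are many good blocks. Call a block {\it rich} if $g_j(\mu)>0$ for at least eleven indices $j$ with $j$ and $j+1$ in the block. When $\lambda_1\le R$, at most $a+12R/a$ positive gaps lie outside the rich blocks. By Corollary \ref{corners}, there are at least $cR$ rich blocks with overwhelming probability. Since $\mu_1\le\alpha R$, at least half of them have bordering columns that differ by at most $C\alpha$.

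In a rich block, take one row of each of eleven such lengths. Replace them by eleven rows with the same total length, whose lengths differ by at most one. Six of the new rows have a common length $j$. Lengthen two of these by one box and shorten two others. All lengths stay within the original range, no column changes by more than $11$, and now $g_j,g_{j+1}\ge2$. So a rich block that meets the border condition is good whenever $\xi_k=0$. The events $\xi_k=0$ are independent of $\mu$ and of each other, and have probability $1/|X|$. Hence with overwhelming probability there are at least $cR\ge n^{2/5}$ good blocks.

In a good block, any two admissible vectors have weights within a factor $(2\alpha)^C$ of each other. To see this, use \eqref{pair}. The pairs of columns within the block and its border give boundedly many factors $\rho^{\pm1}$, and $1\le\rho\le2\alpha+2$. A column at distance $d\ge2$ gives boundedly many ratios $\rho(y)/\rho(y')$ with $y,y'\ge\alpha d$ and $|y-y'|=O(\alpha)$, because the vectors have sum zero. By \eqref{rho'}, it contributes $e^{O(1/d^2)}$.

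Let $Y_{ss'}$ be the four values of $Y$ from the definition of a good block. By \eqref{phase},
\[ Y_{11}-Y_{10}-Y_{01}+Y_{00}=1,\qquad Y_{10}-Y_{00}=\alpha+g-1, \]
where $g$ is an integer in $[0,C\alpha]$. So two of these values satisfy $\|\tau(Y-Y')\|\ge c(\|\tau\|+\|\alpha\tau\|)/\alpha$. Now $1-\theta_k^2$ is the mean of $1-\cos2\pi\tau(Y-Y')$ over two independent vectors chosen with weights $w_k$. Therefore $1-\theta_k\ge(2\alpha)^{-C}n^{-6\delta}$. If $\delta$ is small enough, this is at least $n^{-1/20}$ for large $n$.

Let $I$ consist of $m=\lceil n^{1/10}\rceil$ good blocks at mutual distance at least $n^{1/4}$. Lemma \ref{resample} applies with $\theta=1-n^{-1/20}$, $\eta=O(n^{-3/10})$ and any fixed $K$.
\end{proof}

From now on $\delta$ denotes this constant. For larger $\alpha$ we need two facts: gaps of all sizes occur, and the measure is locally flat where the gaps are large.

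\begin{lemma}\label{scales} Let $\alpha$ be moderate, and fix $\epsilon>0$ and $m$. With overwhelming probability, for every $G\in[n^\epsilon,\alpha n^{-\epsilon}]$ there are $m$ consecutive gaps in $[Gn^{-\epsilon},Gn^\epsilon]$.
\end{lemma}

\begin{proof} Put $y_0=0$ and $y_j=\log(1+\alpha/(g_j+1))$, so that $0\le y_j\le2\log n$. If $g_j\ge2$, then by \eqref{pair} the ratio $M(\mu+v_j)/M(\mu)$ equals
\[ \frac1{\rho(\alpha+g_j-1)\rho(\alpha+g_j-2)}\prod_{i<j}\frac{\rho(\ell_i-\ell_j)}{\rho(\ell_i-\ell_{j+1}-1)}\prod_{i>j+1}\frac{\rho(\ell_{j+1}-\ell_i)}{\rho(\ell_j-\ell_i-1)}. \]
Every factor in the two products is at least $1$. Keeping only $i=j-1$ and $i=j+2$, and using \eqref{rho} and $\rho(2\alpha)\le3$, we get
\[ M(\mu+v_j)\ge c\exp(y_{j-1}-2y_j+y_{j+1})M(\mu). \]

Fix a large integer $N$. We claim that with overwhelming probability,
\begin{equation}\label{concave}
y_{j-1}-2y_j+y_{j+1}\le N^{-2}\log n\qquad\text{for all }j\ge1.
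\end{equation}
The left side is at most $2\log(g_j+1)$. So if \eqref{concave} fails at $j$, then $j\le n$ and $g_j$ is at least a power of $n$. For any fixed $K$, the move $v_j$ can then be made $K$ times, and this changes each $y_i$ by $O(1)$. Thus $M(\mu)=O(n^{-K/N^2})M(\mu+Kv_j)$. Summing over $\mu$ and $j$ proves the claim.

If $\lambda_1\le R$, then $n=\sum jg_j\le R^2\max g_j$. Since $\alpha$ is moderate, $n/R^2\ge\alpha n^{-o(1)}$. Hence $y_{j_0}\le N^{-2}\log n$ for some $j_0\ge1$.

Consider the slopes $d_j=(y_j-y_{j-1})/\log n$. By \eqref{concave}, they rise by at most $1/N$ in $N$ steps. Any $N$ consecutive slopes have sum in $[-2,2]$. Looking $N$ steps forward gives $d_j\ge-3/N$. Looking $N$ steps back gives $d_j\le3/N$ for $j\ge j_0+N$. For $j_0\le j<j_0+N$, the same upper bound follows from $d_{j_0}\le N^{-2}$.

So from $j_0$ on, $y_j$ moves in steps of size at most $(3/N)\log n$, and it ends at $\log(1+\alpha)$. If $N$ is large enough, some $m$ consecutive values lie within $\frac\epsilon2\log n$ of $\log(\alpha/G)$. The corresponding gaps are as required.
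\end{proof}

\begin{lemma}\label{flat} Fix $\epsilon>0$ and let $n^\epsilon\le L\le\alpha^{1/5}$. With overwhelming probability, for every $j\ge2$ such that $g_{j-1},\dots,g_{j+2}\ge L^5$,
\[ M(\mu+sv_j+s'v_{j+1})=(1+O(1/L))M(\mu)\qquad(|s|,|s'|\le L). \]
\end{lemma}

\begin{proof} By \eqref{pair} and \eqref{rho'}, the second differences of $\log M(\mu+sv_j+s'v_{j+1})$ are $O(L^{-5})$ for $|s|,|s'|\le L^3$. So in that range this function has the form
\[ \log M(\mu)+\beta s+\beta's'+O((s^2+s'^2)L^{-5}). \]
If $|\beta|>L^{-2}$, then one of $M(\mu\pm\lceil L^{5/2}\rceil v_j)$ exceeds $ce^{\sqrt L}M(\mu)$. Summing over $\mu$ and $j\le n$ shows that this has negligible probability. The same applies to $\beta'$.
\end{proof}

For the rest of this section, $\alpha\ge n^\delta$ is moderate. Put
\[ D=\lfloor n^{\delta/1000}\rfloor,\qquad H=\alpha D^4. \]
We use blocks of $a=3$ columns and the vectors $v=(-1,1,0)$ and $v'=(0,-1,1)$. Say that a block $\{j,j+1,j+2\}$ has {\it scale} $G$ if the gaps $g_{j-1},\dots,g_{j+2}$ of $\nu$ lie in $[G/D,GD]$.

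\begin{cor}\label{blocks} Fix $m$. Suppose that $D\le L\le D^{100}$, that $D^2L^5\le G\le\alpha/D$, and that $X\subset\{sv+s'v':0\le s,s'<L\}$. With overwhelming probability there are at least $m$ blocks of scale $G$, and each such block has $w_k(x)=1+O(1/L)$ for all $x\in X$. If $|I|$ is bounded, Lemma \ref{resample} applies with $\eta=O(D^{-800})$.
\end{cor}

\begin{proof} The gaps of $\mu$ and $\nu$ differ by $O(L)$. Apply Lemma \ref{scales} with $\epsilon=\delta/2000$ and $4m+8$ gaps, and then Lemma \ref{flat}. The last assertion holds because $\alpha\ge D^{1000}$.
\end{proof}

\begin{prop}\label{minor} If $\alpha\ge n^\delta$ is moderate, then $f(2\pi\tau)$ is negligible, uniformly over all $\tau$ at distance at least $1/H$ from every rational with denominator at most $D$.
\end{prop}

\begin{proof} Fix $m$. By Lemma \ref{resample}, it suffices to choose $X$ and a bounded set $I$ such that, with overwhelming probability, $m$ blocks of $I$ have $\theta_k\le D^{-1/3}$. By Dirichlet's theorem, $\tau=b/r+\beta$ with $(b,r)=1$, $r\le D^{100}$ and $r|\beta|\le D^{-100}$.

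Suppose that $r>D$. Take $L=D^{100}$, $X=\{sv:0\le s<L\}$, and $m$ blocks of scale $D^{600}$. Weyl's inequality (\cite{Mo}, Chapter 3) states that if $|\tau-b/r|\le r^{-2}$, then for every real $z$,
\[ \Big|\sum_{0\le s<L}e(zs-\tau s^2)\Big|\le C\Big(\frac L{\sqrt r}+\sqrt{(L+r)\log r}\Big). \]
By \eqref{phase} and Corollary \ref{blocks}, $\theta_k=O(D^{-1/2})$.

Suppose that $r\le D$, so that $|\beta|\ge1/H$. Take $L=D^8$ and $X=\{rsv:0\le s<D^7\}$. The number $G=1/(D^5r|\beta|)$ lies in $[D^{95},\alpha/D]$. Let $I$ consist of $m$ blocks of scale $G$ and $m$ blocks of scale $G/D^3$. For a block $\{j,j+1,j+2\}$ write $g=g_j(\nu)$. Since $\|\tau r^2s^2\|\le D^{-85}$, the phase in \eqref{phase} is nearly linear in $s$. Summing a geometric series gives
\[ \theta_k\le\frac1{2D^7\|\tau r(\alpha+g)\|}+O(D^{-8}). \]
If $g$ comes from the first group of blocks and $g'$ from the second, then $G/(2D)\le g-g'\le GD$. Hence
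\[ \|\tau r(g-g')\|=r|\beta|(g-g')\ge\tfrac12D^{-6}. \]
It follows that $\|\tau r(\alpha+g)\|\ge\frac14D^{-6}$ throughout at least one of the two groups. In that group $\theta_k\le3/D$.
\end{proof}

\section{Poisson approximation}\label{poisson}

Here $\alpha\ge n^{1+\epsilon}$ is large and $J$ is as in Lemma \ref{rows}. A partition with $\lambda_1\le J$ is determined by $g=(g_2,\dots,g_J)$. Put $N=4\kappa_2+\log^2n$, so that $N=O(n^{1-\epsilon})$.

\begin{lemma}\label{poi} There are numbers $\bar\kappa_j\sim\kappa_j$, $2\le j\le J$, with the following property. Let $\Pi$ be the law of independent Poisson variables with these means, and let
\[ \mathcal S=\{g\in[0,N]^{J-1}:|g-\bar\kappa|\le\sqrt N\log n\}. \]
Then $M(g)=(1+o(1))\Pi(g)$ uniformly on $\mathcal S$, and both measures give mass $O(n^{-10})$ to the complement of $\mathcal S$.
\end{lemma}

\begin{proof} The factors $h(s)$ with $a(s)=0$ multiply to $\prod_{j\ge1}g_j!$. From every other $h(s)$ extract the factor $\alpha a(s)$, and from every $h'(s)$ extract $\alpha(a(s)+1)$. This gives
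\[ M(g)={\rm const}\cdot e^{V(g)}\prod_{j=2}^J\frac{\kappa_j^{g_j}}{g_j!},\qquad V=g_1\log n-\log g_1!-V_0, \]
where $g_1=n-\sum_{j\ge2}jg_j$ and
\[ V_0=\sum_{i\le j\le J}\ \sum_{l=\mu_i-\mu_j}^{\mu_i-\mu_{j+1}-1}\Big(1_{i<j}\log\Big(1+\frac{l+1}{\alpha(j-i)}\Big)+\log\Big(1+\frac l{\alpha(j-i+1)}\Big)\Big). \]
The limits of summation are affine in $g$. So the first differences of $V_0$ are $O(n/\alpha)$, and its second differences are $O(1/\alpha)$. In particular, raising $g_j$ by one multiplies $M$ by at most $2\kappa_j/(g_j+1)$. Together with Lemma \ref{rows}, this shows that $M$ has mass $O(n^{-10})$ outside the box $[0,N]^{J-1}$. On this box the first differences of $V$ are $O(n^{-\epsilon})$, and its second differences are $O(1/n)$.

Let $g^*$ maximize $M$ on the box. Put $\bar\kappa_j=\kappa_je^{V_j}$, where $V_j$ is the forward difference of $V$ at $g^*$ in direction $j$. Comparing $g^*$ with its neighbors gives $g_j^*=\bar\kappa_j+O(1)$. Hence on the box,
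\[ M(g)=C_n\Pi(g)\exp\big(O((1+|g-\bar\kappa|^2)/n)\big) \]
for some number $C_n$. Chernoff's bound shows that $\Pi$ has negligible mass outside the box, and that $\Pi(g)\le\exp(-|g-\bar\kappa|^2/2N)$ inside it. So the part of the box outside $\mathcal S$ has negligible mass under both $\Pi$ and $M/C_n$. On $\mathcal S$ the exponential factor is $1+o(1)$. It follows that $C_n\to1$, which proves the lemma.
\end{proof}

\section{Local limit theorems}\label{local}

In this section $\alpha$ has the fixed denominator $q$. For $y\in\frac1q\mathbb Z$,
\begin{equation}\label{inversion}
qP(Y=y)=\int_{-q/2}^{q/2}f(2\pi\tau)e(-\tau y)\,d\tau .
\end{equation}
Suppose that $\alpha\le n^\delta$, $|\tau|\le q/2$ and $\|\tau\|+\|\alpha\tau\|<n^{-3\delta}$. Then the integer $b$ nearest to $\tau$ satisfies $\|\alpha b\|<1/q$ and $|b|<q$, so $b=0$. By Proposition \ref{smallalpha}, when $\alpha\le n^\delta$ the range $|\tau|\ge n^{-3\delta}$ makes a negligible contribution to \eqref{inversion}. Proposition \ref{decay}, with $\epsilon=\delta$, applies on the remaining range.

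\begin{proof} (Of Theorem \ref{expansion}) Here $U\asymp n^{1/20}$. Substitute $u=2\pi\sigma\tau$ in \eqref{inversion}. The preceding remarks and Proposition \ref{taylor} show that if $K$ is large enough,
\[ q\sigma P(Y=y)=\frac1{2\pi}\int_{-\infty}^\infty e^{-iux-u^2/2}\sum_{r\le K}a_ru^r\,du+O(n^{-A}). \]
Each $a_r$ is a power series in $1/n$ and is $O(n^{-r/20})$. So only $r\le20j$ contributes to the coefficient of $n^{-j}$. The integral turns $(iu)^r$ into $\varphi(x)$ times the $r$th Hermite polynomial. This defines the $P_j$, and part 2 of Proposition \ref{taylor} gives $P_1$.
\end{proof}

\begin{proof} (Of Theorem \ref{threshold}) {\it Sufficiency.} If $\alpha\le n^\delta$, then \eqref{llt} follows from the remarks after \eqref{inversion}, Proposition \ref{taylor} and dominated convergence. By passing to subsequences, we may therefore assume that $\alpha\ge n^\delta$ is moderate.

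Let $\chi$ be a smooth function that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$, and put $\hat\chi(z)=\int\chi(\beta)e(\beta z)d\beta$. Consider the reduced fractions $b/r$ with $r\le D$, taken modulo $q$. There are at most $qr$ of them for each $r$, and the arcs $|\tau-b/r|\le2/H$ are disjoint. Insert the cutoffs $\chi(H(\tau-b/r))$ in \eqref{inversion}. By Proposition \ref{minor}, up to a negligible error,
\begin{equation}\label{arcs}
q\sigma P(Y=y)=\sum_{b/r}\frac\sigma HE\left(e\Big(\frac br(Y-y)\Big)\hat\chi\Big(\frac{Y-y}H\Big)\right).
\end{equation}
Proposition \ref{decay} with $\epsilon=\delta/1000$ covers the arc about $0$, and $\sigma/H\to\infty$. By dominated convergence, the term $b/r=0$ is $\varphi(y/\sigma)+o(1)$ uniformly in $y$.

Put $\Omega=(1+(Y-y)^2/H^2)^{-1}$. Esseen's concentration inequality (\cite{P}, Chapter 1) and Proposition \ref{decay} give
\[ \sup_zP(z\le Y\le z+H)\le CH\int_{|t|\le1/H}|f(t)|dt=O(H/\sigma), \]
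so $E(\Omega)=O(H/\sigma)$.

Now let $b/r$ be nonzero modulo $q$, and fix $m$. Resample $m$ blocks of scale $D^{600}$, with $L=D^{100}$ and $X=\{sv+s'v':0\le s,s'<qr\}$. By Corollary \ref{blocks} and Lemma \ref{resample}, with overwhelming probability the law on the cell is uniform up to a factor $1+O(D^{-100})$. By \eqref{phase}, the uniform average of $e(bY/r)$ over one block has the form
\[ \frac1{(qr)^2}\sum_{s,s'}z_sz'_{s'}\,e(bss'/r),\qquad|z_s|=|z'_{s'}|=1. \]
By Cauchy--Schwarz and orthogonality, its modulus is at most $r^{-1/2}$. If $r=1$ it vanishes, since $\sum_{0\le s<q}e(b\alpha s)=0$ when $q\nmid b$.

On the cell, $Y$ varies by $O(D\alpha)=O(HD^{-3})$. Since $\hat\chi$ and its derivative decay rapidly, the conditional expectation given $\mathcal G$ of the variable in \eqref{arcs} has modulus at most
\[ \big(Cr^{-m/2}1_{r\ge2}+O(D^{-3})\big)\Omega, \]
with $C$ independent of $m$. So the nonzero fractions contribute at most $C'\sum_{r\ge2}r^{1-m/2}+O(1/D)$ to \eqref{arcs}, with $C'$ independent of $m$. Letting $n\to\infty$ and then $m\to\infty$ proves \eqref{llt}.

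{\it Necessity.} Summing \eqref{llt} over residue classes shows that $qY$ would be asymptotically uniform modulo every fixed $r$. We show that this fails along any subsequence on which $\alpha$ is large.

The $\kappa_j$ then decrease with $j$. Passing to a further subsequence, there is $k$ with $1\le k\le J$ such that $\kappa_j\to\infty$ for $j\le k$ and $\kappa_j$ is bounded for $j>k$. By Lemma \ref{poi}, we may work with $\Pi$. The vector $\zeta=(g_{k+1},\dots,g_J)$ is zero with probability at least some $c>0$. Fix a prime $r>\max(2qJ,2/c^2)$.

Modulo $r$, the vector $(g_2,\dots,g_k)$ is asymptotically uniform and is independent of $\zeta$. So given $\zeta$, the vector $(\mu_1,\dots,\mu_k)$ is asymptotically uniform on a translate of the hyperplane $\sum x_j=0$ in $\mathbb F_r^k$. By \eqref{Ycol}, $qY$ is a quadratic polynomial in this vector, with quadratic part $-\frac q2\sum x_j^2$. This form is nondegenerate on the hyperplane, because $r\nmid2qk$. Completing the square gives
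\[ E\big(e(bqY/r)\big)=\Gamma_b\,E\big(e(b\psi_n(\zeta)/r)\big)+o(1)\qquad(1\le b<r), \]
where $\psi_n$ takes values in $\mathbb F_r$ and $\Gamma_b$ is a normalized Gauss sum with $|\Gamma_b|^2=r^{1-k}$. The variable $\psi_n(\zeta)$ has an atom of mass at least $c$. By Parseval's identity,
\[ \sum_{b=1}^{r-1}\big|E\big(e(bqY/r)\big)\big|^2\ge r^{1-k}(rc^2-1)-o(1). \]
The right side stays away from zero, so $qY$ is not asymptotically uniform modulo $r$.
\end{proof}

\section{The error in the central limit theorem}\label{error}

This section proves Theorem \ref{exact}. Let $S(z)=\frac12-(z-\lfloor z\rfloor)$, whose Fourier series is $\sum_{k\ge1}\sin(2\pi kz)/\pi k$. The approximation in Corollary \ref{integral} is the Fourier--Stieltjes transform of
\[ \Phi_n(x)=\Phi(x)-\varphi(x)\Big(\frac{\alpha-1}{6\sigma}(x^2-1)+\frac{x^3-3x}{6n}\Big). \]
Esseen's smoothing inequality (\cite{P}, Chapter 5) states that for any distribution function $F$ and any $B>0$,
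\[ \sup|F-\Phi_n|\le C\int_{-B}^B|\hat F(u)-\hat\Phi_n(u)|\frac{du}{|u|}+\frac{C\sup|\Phi_n'|}B, \]
where hats denote these transforms.

\begin{proof} (Of Theorem \ref{exact}) By passing to subsequences, it is enough to treat three cases.

{\it Case 1: $\alpha=p/q$ is fixed.} Since $|Y|=O(n^2)$, we can sum Theorem \ref{expansion} over $y\le\sigma x$. The Euler--Maclaurin formula gives
\[ P(W_\alpha\le x)=\Phi_n(x)+\frac{\varphi(x)}{q\sigma}S(q\sigma x)+O(n^{-2}) \]
uniformly in $x$. The function $S(q\sigma x)$ runs through $(-\frac12,\frac12]$ on every interval of length $1/(q\sigma)$. Also $n/(2q\sigma)\to1/\sqrt{2pq}$ and $n(\alpha-1)/\sigma\to\gamma$. This proves part 1 for rational $\alpha$.

{\it Case 2: $\alpha$ is a fixed irrational, or $\alpha\to\infty$ is moderate.} Take $T=n^{-\delta/1000}/\alpha$ and fix $A$. We claim that $f(t)$ is negligible for $T\le|t|\le A/\alpha$. Put $\tau=t/2\pi$. If $\alpha\le n^\delta$, then $|\tau|\ge n^{-3\delta}$. Either $|\tau|\le\frac12$, or $\alpha$ is a fixed irrational and $\|\tau\|+\|\alpha\tau\|$ is bounded below by compactness. So Proposition \ref{smallalpha} applies. If $\alpha\ge n^\delta$, then $1/H\le|\tau|\le1/(2D)$, and Proposition \ref{minor} applies.

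Use Corollary \ref{integral} and the smoothing inequality with $B=A\sigma/\alpha$. As $A$ is arbitrary,
\[ \sup_x|P(W_\alpha\le x)-\Phi_n(x)|=o(\alpha/\sigma). \]
This proves part 1 for irrational $\alpha$. It also proves part 2 for moderate $\alpha$, because then $\Theta(n^5/\alpha^4)\to0$, the maximum of $|1-x^2|\varphi(x)$ is $\varphi(0)$, and $\varphi(0)\alpha/\sigma\sim\sqrt\alpha/(n\sqrt\pi)$.

{\it Case 3: $\alpha=o(n^2)$ is large.} We use the notation of Section \ref{poisson}. By \eqref{Ycol}, $Y$ is a quadratic polynomial in $g$ with bounded second derivatives. Its first derivatives at $\bar\kappa$ are
\[ d_j=\alpha\binom j2+(j-1)n+O(N). \]
Put $d=d_2\sim\alpha$ and $\tilde Y=Y(\bar\kappa)+\sum_jd_j(g_j-\bar\kappa_j)$. On $\mathcal S$ we have $Y-\tilde Y=O(N\log^2n)=o(\alpha)$. So replacing $Y$ by $\tilde Y$ changes $\Delta(n,\alpha)$ by $o(\alpha/\sigma)$. Modulo $1$, the variable $-\tilde Y/d$ equals a constant plus
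\[ \xi=\sum_{j=3}^J\Big(\binom j2-\frac{d_j}d\Big)(g_j-\bar\kappa_j). \]
The $j$th coefficient here is asymptotic to $\binom{j-1}2n/\alpha$. Under $\Pi$, the term $j=3$ has variance asymptotic to $\kappa_3n^2/\alpha^2=w/12$, where $w=n^5/\alpha^4$. The other terms have variance $o(w)$.

Let $Z_0$ be an independent symmetric random variable with a Schwartz density, whose characteristic function vanishes outside $[-1/(2J),1/(2J)]$. The characteristic function of $dZ_0/\sigma$ is $1+O(u^2\alpha/n^2)$ and vanishes for $|u|\ge\sigma T$. By Corollary \ref{integral} and the smoothing inequality, $(Y+dZ_0)/\sigma$ has distribution function $\Phi_n+O(\alpha/n^2)$. Hence, uniformly in $x$,
\begin{equation}\label{smoothed}
P(\tilde Y+dZ_0\le\sigma x)=\Phi(x)+\frac\alpha\sigma\Big(\frac{1-x^2}6\varphi(x)+o(1)\Big).
\end{equation}

To remove $Z_0$, put $\Psi(z)=1_{z\ge0}-P(Z_0\le z)$, so that
\begin{equation}\label{difference}
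P(\tilde Y\le\sigma x)-P(\tilde Y+dZ_0\le\sigma x)=E\,\Psi\big((\sigma x-\tilde Y)/d\big).
\end{equation}
The function $\Psi$ decays rapidly and has integral zero. By Poisson summation, the integer translates of the density of $Z_0$ sum to $1$. It follows that $\sum_{k\in\mathbb Z}\Psi(z+k)=S(z)$.

We evaluate \eqref{difference} under $\Pi$. Write $\tilde Y=d(g_2-\bar\kappa_2)+Y_0$, where $Y_0$ depends only on $g_3,\dots,g_J$. Since $\sqrt{\bar\kappa_2}\sim\sigma/d\to\infty$, the local limit theorem for the Poisson law gives
\[ \Pi(g_2=k)=\frac\alpha\sigma\big(\varphi(d(k-\bar\kappa_2)/\sigma)+o(1)\big) \]
uniformly in $k$. The variance of $Y_0$ is $o(\sigma^2)$. Both $\tilde Y/\sigma$ and $(\tilde Y-Y_0)/\sigma$ are asymptotically standard normal, so $Y_0/\sigma\to0$ in probability. Summing first over $g_2$, we find that under $\Pi$ the right side of \eqref{difference} is
\[ \frac\alpha\sigma\big(\varphi(x)S_n(\sigma x/d+z_n)+o(1)\big),\qquad S_n(z)=E_\Pi S(z+\xi), \]
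uniformly in $x$, for some constants $z_n$. The same expectation with $|\Psi|$ in place of $\Psi$ is $O(\alpha/\sigma)$. By Lemma \ref{poi}, the formula therefore holds under Jack measure too. Adding \eqref{smoothed} gives
\begin{equation}\label{final}
P(\tilde Y\le\sigma x)-\Phi(x)=\frac\alpha\sigma\varphi(x)\Big(\frac{1-x^2}6+S_n\Big(\frac{\sigma x}d+z_n\Big)\Big)+o\Big(\frac\alpha\sigma\Big).
\end{equation}

We claim that $\sup S_n$ and $-\inf S_n$ are both $\Theta(w)+o(1)$. It is enough to check this when $w$ has a limit $w_0\in[0,\infty]$.
\begin{itemize}
\item If $w_0=0$, then $\xi\to0$ in probability, and both quantities tend to $\frac12$.
\item If $0<w_0<\infty$, then $\kappa_3\to\infty$, and $\xi$ converges in law to a centered normal variable with variance $w_0/12$. So $S_n$ converges uniformly to the odd function whose maximum defines $\Theta(w_0)$.
\item If $w_0=\infty$, the term $j=3$ gives $|E_\Pi e(k\xi)|\le e^{-ck^2w}$ for each fixed integer $k\ne0$ and large $n$. So $\xi$ is asymptotically uniform modulo $1$, and $S_n\to0$ uniformly.
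\end{itemize}

Finally, $S_n$ has period $1$ and $\sigma/d\to\infty$. Both $\varphi(x)$ and $|1-x^2|\varphi(x)$ are largest at $x=0$. So the supremum of the absolute value of \eqref{final} is $\frac\alpha\sigma\varphi(0)(\frac16+\Theta(w)+o(1))$, which proves part 2.
\end{proof}

\end{document}
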